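# Curve crossing for reflected random walks: arbitrary boundaries and a Wiener-type test for increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_n$ be a random walk $S_n$ reflected in its maximum. With no assumption on the steps or on the boundary $b_n\ge0$, we show that $R_n>b_n$ infinitely often if and only if the probabilities of a crossing during $[2^k,2^{k+1})$ have an infinite sum. This is one case of a converse Borel–Cantelli lemma, with absolute constants, for all the increments $S_n-S_j$ of any walk and arbitrary target sets. For every nondecreasing $b_n$ we then compute $\limsup R_n/b_n$ from the one-dimensional distributions of the walk. Finally, we show that the dyadic test holds for all walks on a countable group exactly when the group is finite-by-abelian-by-finite.

## 1. Introduction and preliminary results

Let $X,X_1,X_2,\dots$ be i.i.d. real random variables, let $S_0=0$ and $S_n=X_1+\dots+X_n$, and put
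$$R_n=\max_{0\le j\le n}(S_j-S_n),\qquad R_n^*=\max_{0\le i\le n}R_i .$$
A *boundary* is any sequence $b=(b_n)_{n\ge1}$ in $[0,\infty]$, and its passage time is
$$\tau(b)=\min\{n\ge1:R_n>b_n\}.$$
The process $R_n$ occurs as a waiting time in a queue, as a CUSUM statistic and as a drawdown. The first question about $\tau(b)$ is whether it is almost surely (a.s.) finite.

Doney and Maller [5] answered this for the family $b_n=rn^\kappa$, $\kappa>0$, taken as a whole. Passage is certain for every $r>0$ exactly when $E(X^-)^{1/\kappa}=\infty$, or when $\kappa\le1$ and $\liminf S_n/n^\kappa=-\infty$ a.s. In the most delicate case they bound $\limsup R_n/n^\kappa$ without identifying it. Savov [16] treats Lévy processes and power boundaries, and [6] treats high horizontal ones. Related strong laws for increments, under one-sided exponential moment conditions, are in [7] and [9].

For unreflected walks, the model of an exact answer is Wiener's test, which decides whether a set is visited infinitely often (i.o.) by summing local contributions. The versions in [10, 12, 13, 17] rest on estimates of Green functions or transition probabilities. The Martin capacity of [1] needs no such estimates, but it is one global quantity rather than a series. Kesten [14] used series over dyadic time intervals for general walks, with a small enlargement of the target.

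Here we prove a series test that needs no estimates and no enlargement, and that applies to all increments at once (Theorem 2.1). It decides the finiteness of $\tau(b)$ for every walk and every boundary. Theorem 2.2 gives an explicit formula for $\limsup R_n/b_n$. Theorem 2.3 determines how much commutativity the test requires.

We use the following setting. Let $\xi_1,\xi_2,\dots$ be i.i.d. with values in any measurable space, and let $\mathcal F_n=\sigma(\xi_1,\dots,\xi_n)$. A *window family* is a collection of events $E_{j,n}$, $0\le j<n$, such that $E_{j,n}$ is determined by $\xi_{j+1},\dots,\xi_n$ and is unchanged when these variables are permuted. Put
$$E_n=\bigcup_{0\le j<n}E_{j,n},\qquad I_k=\{2^k,\dots,2^{k+1}-1\},\quad k\ge0 .$$

The main example is $E_{j,n}=\{S_n-S_j\in A_{j,n}\}$, for a walk in $\mathbb R^d$ and arbitrary Borel sets $A_{j,n}$. The choice $A_{j,n}=(-\infty,-b_n)$ gives $E_n=\{R_n>b_n\}$. Other choices give Erdős–Rényi increments, scan statistics, long loops of the path, and visits of $S_n$ to moving targets.

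In statements about $R_n$ we assume $0<P(X<0)<1$. We write $\|\cdot\|$ for the $L^2$ norm.

**Proposition 1.1.** (a) *For every window family, $P(E_n\text{ i.o.})$ is $0$ or $1$.*

(b) *For every boundary, $\tau(b)<\infty$ a.s. if and only if $R_n>b_n$ i.o. a.s.*

**Remark.** Part (a) needs an argument because $R_n$ is not a symmetric function of the steps. Indeed, the zero–one law fails for general targets $\{R_n\in A_n\}$. Let $X$ be $1$ or $-\sqrt2$ with equal probabilities, and let $A_n=\{a\sqrt2-(n-a):a=0,\dots,n\}$. Then $R_n\in A_n$ exactly when the maximum of $S_0,\dots,S_n$ is attained at time $0$. Since the drift is negative, $0<P(R_n\in A_n\text{ i.o.})<1$.

## 2. Passage times above arbitrary boundaries

For a window family, define
$$B_k=\bigcup_{n\in I_k}E_n,\qquad p_k=P(B_k),\qquad \Sigma=\sum_{k\ge0}p_k .$$
The main result says that the union bound over dyadic intervals is always sharp up to an absolute constant.

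**Theorem 2.1.** *For every i.i.d. sequence and every window family,*
$$\frac{\min(1,\Sigma)}{2600}\le P\Big(\bigcup_{n\ge1}E_n\Big)\le\min(1,\Sigma). \tag{2.1}$$
*Moreover, $P(E_n\text{ i.o.})$ is $1$ if $\Sigma=\infty$, and $0$ if $\Sigma<\infty$.*

**Corollary 2.1.** (a) *For every boundary $b$, we have $\tau(b)<\infty$ a.s. if and only if*
$$\sum_{k\ge0}P(R_n>b_n\text{ for some }n\in I_k)=\infty. \tag{2.2}$$

(b) *The equality $P(R_n>b_n\text{ i.o.})=P(-S_n>b_n\text{ i.o.})$ holds for every boundary if and only if $\liminf_n P(S_n\le0)>0$.*

**Remarks.** (i) When only the events $E_{0,n}$ are nonempty, Theorem 2.1 follows quickly from the maximal correlation inequality of Dembo, Kagan and Shepp [4]. The difficulty is the union over the left endpoint $j$, which destroys the symmetry. By Corollary 2.1(b), reflection can change the answer as soon as $\liminf P(S_n\le0)=0$.

(ii) The link with Wiener's test is as follows. For a transient walk on $\mathbb Z^d$ with Green function $G$, put $g_k(y)=\sum_{n\in I_k}P(S_n=y)$ and
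$$\operatorname{Cap}_k(A)=\sup\Big\{\sum_y g_k(y)\nu(y):\ \nu\ge0\text{ supported on }A,\ G\nu\le1\Big\}.$$
The strong Markov property gives $\operatorname{Cap}_k(A)\le P(S_n\in A\text{ for some }n\in I_k)$. Last-exit decompositions for finite subsets of $A$ give $P(S_n\in A\text{ for some }n\ge2^K)\le\sum_{k\ge K}\operatorname{Cap}_k(A)$. So, by Theorem 2.1, $A$ is recurrent exactly when $\sum_k\operatorname{Cap}_k(A)=\infty$.

The terms of (2.2) are still crossing probabilities, although local ones. The second result removes them when the boundary is monotone. For $r>0$, let
$$J(r)=\sum_{n\ge1}\ \max_{1\le m\le n}\frac{P(S_m<-rb_n)}{m}.$$

**Theorem 2.2.** *Let $0<b_1\le b_2\le\cdots$ be finite. If $J(r)=\infty$, then $R_n>rb_n$ i.o. a.s. If $J(r)<\infty$, then $\limsup R_n/b_n\le r$ a.s. Hence, with $\inf\emptyset=\infty$,*
$$\limsup_{n\to\infty}\frac{R_n}{b_n}=r^*:=\inf\{r>0:J(r)<\infty\}\qquad\text{a.s.} \tag{2.3}$$

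Thus $\tau(rb)$ is a.s. finite for $r<r^*$, and is infinite with positive probability for $r>r^*$. The value $r=r^*$ is decided by (2.2). No moment condition or regularity of $b$ is required.

For $b_n=n^\kappa$, the terms with $m=1$ have an infinite sum exactly when $E(X^-)^{1/\kappa}=\infty$, and those with $m=n$ concern the unreflected walk. These correspond to the two alternatives in [5]. In general, intermediate values of $m$ are needed. For a $\pm1$ walk with positive drift and $b_n=\log(n+1)$, both extreme choices give convergent series for every $r$, while $m$ of order $\log n$ shows that $r^*>0$.

The third result concerns walks $S_n=X_1\cdots X_n$ on a countable group $\Gamma$.

**Theorem 2.3.** *The following are equivalent.*

(i) *For every random walk on $\Gamma$ and all sets $A_n\subset\Gamma$,*
$$\sum_kP(S_n\in A_n\text{ for some }n\in I_k)=\infty\quad\Longrightarrow\quad S_n\in A_n\text{ i.o. a.s.}$$

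(ii) *$\Gamma$ has a subgroup of finite index whose commutator subgroup is finite.*

*If* (ii) *fails, there are a walk and sets $A_n$ such that $\sum_nP(S_n\in A_n)/n=\infty$ but $P(S_n\in A_n\text{ i.o.})=0$.*

For finitely generated groups, (ii) says that $\Gamma$ is virtually abelian. By comparison, Frisch, Hartman, Tamuz and Vahidi Ferdowsi [8] showed that the finitely generated Choquet–Deny groups are the virtually nilpotent ones. So the Heisenberg group has the Choquet–Deny property but fails the series test.

The groups in (ii) are also the permutational, or rewritable, groups of [2, 3]. That characterization motivates Lemmas 3.4 and 3.5, though we do not use it. Our counterexample follows the level-by-level pattern of the construction in [8].

**Concluding remarks.** Let $Y$ be a Lévy process and let $b\ge0$ be continuous on $(0,1]$. Then $\sup_{s\le t}Y_s-Y_t>b(t)$ for arbitrarily small $t$, a.s., if and only if the probabilities of such a crossing in $[2^{-k-1},2^{-k})$ have an infinite sum. To see this, apply (2.1) to the walk $Y_{n2^{-l}}$ and finitely many of these intervals. Then let $l\to\infty$, using right-continuity, and finish with Blumenthal's zero–one law.

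We have not expressed the test at $r=r^*$ through one-dimensional distributions alone, and we do not treat moments of $\tau(b)$.

## 3. Proofs

**Proof of Proposition 1.1.** (a) Let $V_j$ be the event that $E_{j,n}$ occurs for infinitely many $n$. It is an exchangeable event of $\xi_{j+1},\xi_{j+2},\dots$, so it is trivial by the Hewitt–Savage law. The event $V$ that some $E_{j,n}$ occurs for arbitrarily large $j$ is a tail event, and so is also trivial. Finally, $\{E_n\text{ i.o.}\}=V\cup\bigcup_jV_j$.

(b) One direction is clear. Suppose that $P(R_n>b_n\text{ i.o.})<1$. Then, for some $m$, there is positive probability that $\max_{m\le j\le n}(S_j-S_n)\le b_n$ for all $n>m$. This event is independent of $\{X_1,\dots,X_m\ge0\}$, and $\tau(b)=\infty$ on their intersection. $\square$

**Proof of Theorem 2.1.** We first isolate a condition under which the union bound can be reversed.

**Lemma 3.1.** *Let $(\mathcal H_k)_{k\ge0}$ be a filtration, let $B_k\in\mathcal H_k$, and put $p_k=P(B_k)$ and $\Sigma=\sum p_k$. Suppose that*
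$$\|P(B_k\mid\mathcal H_i)\|\le C\big(p_k+2^{-(k-i)/2}\sqrt{p_k}\big),\qquad 0\le i\le k. \tag{3.1}$$
*Then $P(\bigcup B_k)\ge\min(1,\Sigma)/(81C^2)$. In particular, if $\Sigma=\infty$, then $P(B_k\text{ i.o.})\ge1/(81C^2)$.*

*Proof.* Condition (3.1) survives if some of the $B_k$ are replaced by $\emptyset$. So the second assertion follows from the first, and in proving the first we may assume $0<\Sigma<\infty$.

Let $T$ be the first $k$ for which $B_k$ occurs, and put $q_i=P(T=i)$ and $q=\sum q_i$. Fix $k$, and let $i_0$ be the largest $i\le k$ with $2^{-(k-i)}\le p_k$, or $-1$ if there is none. By (3.1) and Cauchy–Schwarz,
$$P(B_k,\,T\le i_0)\le2Cp_k\sqrt q .$$
For $i_0<i\le k$, the second term in (3.1) is the larger, so
$$P(B_k,\,T=i)\le2C\,2^{-(k-i)/2}\sqrt{p_kq_i}.$$
We have $T\le k$ on $B_k$. Sum over $i$ and $k$, and use Cauchy–Schwarz for each fixed value of $k-i$. Since $\sum_{l\ge0}2^{-l/2}<7/2$, we obtain
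$$\Sigma\le2C\sqrt q\,\Sigma+7C\sqrt{q\Sigma}.$$
Thus $1\le9C\sqrt{q/\min(1,\Sigma)}$. $\square$

If $\mathcal G_1,\dots,\mathcal G_L$ are independent $\sigma$-fields and $P(B)=p$, then Bessel's inequality gives
$$\sum_{s=1}^L\|P(B\mid\mathcal G_s)-p\|^2\le p. \tag{3.2}$$
This orthogonality is the idea behind [4]. We combine it with the classical energy inequality for increasing processes (see [11]), applied backwards in the left endpoint of the window.

**Lemma 3.2.** *For a window family, let $N=2^k$ and let $m$ divide $N$. Then*
$$\|P(B_k\mid\mathcal F_m)\|\le\sqrt2\,p_k+4\sqrt{p_km/N}.$$

*Proof.* Write $B=B_k$, $p=p_k$, $L=N/m$ and $f=P(B\mid\mathcal F_m)$. Define
$$D_j=\bigcup_{n\in I_k}E_{j,n}\quad(0\le j<m),\qquad D_m=\bigcup_{n\in I_k}\ \bigcup_{m\le j<n}E_{j,n},\qquad U_j=\bigcup_{l\le j}D_l .$$
On $B=U_m$, let $T$ be the largest $j\le m$ for which $D_j$ occurs. The event $\{T=j\}$ is determined by $\xi_{j+1},\xi_{j+2},\dots$. Hence $a_j=P(T=j\mid\mathcal F_m)$ is measurable with respect to $\mathcal A_j=\sigma(\xi_{j+1},\dots,\xi_m)$.

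Put $g_j=P(U_j\mid\mathcal A_j)$. We have $f=\sum_ja_j$ and $E(\sum_{l\le j}a_l\mid\mathcal A_j)\le g_j$. Therefore
$$Ef^2\le2\sum_jE\Big(a_j\sum_{l\le j}a_l\Big)\le2\sum_jE(a_jg_j)\le2E\big(f\max_jg_j\big).$$
Since $g_m=p$, it follows that
$$\|f\|^2\le2p^2+2\|f\|\,\|V_0\|,\qquad V_0:=\max_{j<m}(g_j-p)^+. \tag{3.3}$$

For $j<m$, write $g_j=\gamma_j(\xi_{j+1},\dots,\xi_m)$. The event $U_j$ is invariant under permutations of $\xi_{j+1},\dots,\xi_N$, because each of its windows contains all these indices. Consequently, for $0\le s<L$,
$$\gamma_j(\xi_{sm+j+1},\dots,\xi_{sm+m})=P(U_j\mid\xi_{sm+j+1},\dots,\xi_{sm+m})\le P(B\mid\xi_{sm+j+1},\dots,\xi_{sm+m}).$$
The right side is a martingale as $j$ decreases. Define $V_s$ in the same way as $V_0$, using the left side in place of $g_j$. Then $V_s$ has the same law as $V_0$, and Doob's inequality gives
$$\|V_s\|^2\le4\,\|P(B\mid\xi_{sm+1},\dots,\xi_{sm+m})-p\|^2 .$$
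Summing over $s$ and applying (3.2), we get $L\|V_0\|^2\le4p$. Substitute this in (3.3). The lemma follows because $x^2\le a^2+cx$ implies $x\le a+c$ for nonnegative numbers. $\square$

Now take $\mathcal H_i=\mathcal F_{2^{i+1}}$. Lemma 3.2 gives (3.1) with $C=4\sqrt2$ for $i<k$, and the case $i=k$ is trivial. Since $81C^2=2592$, Lemma 3.1 gives the lower bound in (2.1).

If $\Sigma=\infty$, Lemma 3.1 also gives $P(E_n\text{ i.o.})>0$, and this probability is $1$ by Proposition 1.1(a). The remaining assertions are the union bound and the first Borel–Cantelli lemma. $\square$

**Proof of Corollary 2.1.** Part (a) follows from Theorem 2.1 and Proposition 1.1(b).

For (b), suppose $\liminf P(S_n\le0)>0$. Then $\rho:=\inf_{j\ge0}P(S_j\le0)>0$, because $P(X<0)>0$. When $R$ crosses $b$ during $I_k$, take the largest $j$ such that $S_j-S_n>b_n$ for some $n\in I_k$ with $n>j$. The event that this index equals $j$ is independent of $S_j$. If also $S_j\le0$, then $-S_n>b_n$. Thus
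$$\rho\,P(R_n>b_n\text{ for some }n\in I_k)\le P(-S_n>b_n\text{ for some }n\in I_k).$$
Since also $R_n\ge-S_n$, the two series converge together, and Theorem 2.1 applies to both.

Conversely, suppose that $\sum_iP(S_{n_i}\le0)<\infty$ along some subsequence. Put $b_n=0$ on this subsequence and $b_n=\infty$ elsewhere. Then $-S_n>b_n$ only finitely often. On the other hand, $R_{n_i}>0$ whenever $X_{n_i}<0$, and this happens infinitely often. $\square$

**Proof of Theorem 2.2.** Put
$$q_n(x)=\max_{1\le m\le n}\frac nmP(S_m<-x),$$
so that $J(r)=\sum_nq_n(rb_n)/n$. The next lemma shows that $q_n$ controls the tail of $R_n^*$.

**Lemma 3.3.** *For $x>0$, $n\ge1$ and $0<\varepsilon\le1/3$,*
$$P(R_n^*>x)\ge1-e^{-q_n(x)/2},\qquad P\big(R_n^*>(1+3\varepsilon)x\big)\le C_\varepsilon q_n(x),$$
*where $C_\varepsilon$ depends only on $\varepsilon$.*

*Proof.* For the first bound, consider $\lfloor n/m\rfloor\ge n/(2m)$ disjoint stretches of $m$ steps.

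For the second, put $\delta=\varepsilon x$, $y=x+3\delta$ and $K_0=\lceil2/\varepsilon\rceil$, so that $y\le K_0\delta$. Let $m$ be the least $l\in\{1,\dots,n\}$ with $P(\max_{i\le l}|S_i|>\delta)>1/2$, or $m=n$ if there is none. Then
$$P(S_l\le\delta)\ge1/2,\qquad0\le l<m. \tag{3.4}$$

If $m<n$, the walk leaves $[-\delta,\delta]$ by time $m$ on one specified side with probability at least $1/4$. Apply the strong Markov property $K_0$ times. With probability at least $4^{-K_0}$, the walk moves more than $y$ within $K_0m$ steps. Hence, with $\theta=1-4^{-K_0}$,
$$P\Big(\max_{i\le l}S_i-\min_{i\le l}S_i\le y\Big)\le\theta^{\lfloor l/(K_0m)\rfloor},\qquad l\ge0. \tag{3.5}$$

For $K\ge0$, let $n_K=\min((K+1)m,n)$ and
$$H_K=P(S_j-S_i>x+2\delta\text{ for some }j<m\text{ and }j<i\le n_K).$$
Take the largest such $j$. The event that this index equals $j$ is independent of $S_j$. So, by (3.4), there is probability at least $H_K/2$ that $S_i<-x-\delta$ for some $i\le n_K$.

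Stop at the first such $i$, and put $t=\min(m\lceil i/m\rceil,n)$. By (3.4) again, $S_t<-x$ with conditional probability at least $1/2$. There are at most $K+1$ possible values of $t$, and each satisfies $P(S_t<-x)\le(t/n)q_n(x)$. Therefore
$$H_K\le4(K+1)^2\,\frac mn\,q_n(x). \tag{3.6}$$

Call a pair $j<i$ a *minimal fall* if $S_j-S_i>y$, while $S_u-S_v\le y$ for every other pair $j\le u\le v\le i$. For a minimal fall,
$$S_j-y\le S_u\le S_j,\qquad j\le u<i. \tag{3.7}$$
Let $\pi_K$ be the probability that there is a minimal fall with $j<m$ and $Km<i\le n_K$. If $R_n^*>y$, there is a minimal fall in $[0,n]$. Grouping its possible starting points into intervals of length $m$, we find that
$$P(R_n^*>y)\le\frac{2n}m\sum_{K\ge0}\pi_K. \tag{3.8}$$

Clearly $\pi_K\le H_K$. Suppose now that $K>K_0$ and $Km<n$, and put $\ell=m\lfloor(K-1)/K_0\rfloor$. Consider the $K_0$ consecutive stretches of $\ell$ steps starting at time $m$. On the event defining $\pi_K$, they all lie in $[j,i-1]$. By (3.7), the walk oscillates by at most $y$ on each of them, and its total net fall over them is at most $K_0\delta$. So its net fall over one of them is at most $\delta$.

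Delete the steps of that stretch. The remaining walk falls by more than $x+2\delta$ between times $j$ and $i-\ell$. For each of the $K_0$ fixed stretches, the remaining walk is a copy of $S$ independent of the deleted steps. Thus (3.5) gives
$$\pi_K\le K_0\,\theta^{\lfloor(K-1)/K_0^2\rfloor}H_K .$$
This bound is trivially true for the other $K\ge1$. Combining it with (3.6) and (3.8) proves the lemma. $\square$

*Suppose $J(r)=\infty$.* Let $p_k=P(R_n>rb_n\text{ for some }n\in I_k)$. Fix $k\ge1$ and $n\in I_k$, and put $h=\lfloor n/2\rfloor$. A fall within $[0,h]$ has the same probability as one within $[n-h,n]$. Hence, using the monotonicity of $b$,
$$P(R_n^*>rb_n)\le2P(R_i>rb_n\text{ for some }h<i\le n)\le2(p_{k-1}+p_k).$$
Since $\sum_k\max_{n\in I_k}q_n(rb_n)\ge J(r)=\infty$, the first bound of Lemma 3.3 gives $\sum p_k=\infty$. By Theorem 2.1, $R_n>rb_n$ i.o. a.s.

*Suppose $J(r)<\infty$.* Fix an integer $L\ge2$. We claim that
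$$q_n(x)\le2L\,q_{n'}\big((1-1/L)x\big)\qquad\text{if }n\ge2L\text{ and }\Big(1-\frac1{2L}\Big)n\le n'\le n. \tag{3.9}$$
Let $m$ attain the maximum in $q_n(x)$. If $m\le n'$, the claim is immediate. Otherwise $q_n(x)\le2P(S_m<-x)$ and $m\ge L$. Split the $m$ steps into $L$ groups whose sizes differ by at most one. If $S_m<-x$, deleting the group with the largest sum leaves a sum below $-(1-1/L)x$. At most $(1-1/L)n+1\le n'$ steps remain, so a union bound over the groups proves (3.9).

Put $r_1=r/(1-1/L)$. Apply (3.9) with $x=r_1b_n$, and average over $n'$. For large $k$, this gives
$$\max_{n\in I_k}q_n(r_1b_n)\le4L^2\sum_{n'\in I_{k-1}\cup I_k}\frac{q_{n'}(rb_{n'})}{n'} .$$
By Lemma 3.3, the numbers
$$\omega_k=\max_{n\in I_k}P(R_n^*>r_2b_n),\qquad r_2=(1+3\varepsilon)r_1,$$
are therefore summable.

It remains to bound the probability that $R_n>(1+\varepsilon)r_2b_n$ for some $n\in I_k$. A crossing at an index with $b_n\ge2b_{2^k}$ forces a fall exceeding $r_2b_{2^k}$ in one half of $[0,2^{k+1}]$. This has probability at most $2\omega_k$.

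Split the other indices into at most $1+\log2/\log(1+\varepsilon)$ classes, in each of which $b_n$ varies by a factor of at most $1+\varepsilon$. A crossing in a class with last element $n'$ forces $R_{n'}^*>r_2b_{n'}$, which has probability at most $\omega_k$. The Borel–Cantelli lemma now gives $\limsup R_n/b_n\le(1+\varepsilon)r_2$ a.s. Let $L\to\infty$ and $\varepsilon\downarrow0$. $\square$

**Proof of Theorem 2.3.** Write $[g,h]=g^{-1}h^{-1}gh$, and write $H'$ for the commutator subgroup of $H$.

*Proof that* (ii) *implies* (i). In Lemma 3.2 we moved an early piece of the path to a later position. The next lemma is a substitute for that step.

**Lemma 3.4.** *Suppose $H'$ is central and has order $d$. There is $K=K(d)$ such that, for all $y,u_1,\dots,u_K\in H$, some nonempty $Q\subset\{1,\dots,K\}$ satisfies*
$$yu_1\cdots u_K=u_Q\,y\,u_{Q^c},$$
*where $u_Q$ is the product of the $u_j$, $j\in Q$, in increasing order.*

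*Proof.* Commutators in $H$ are central and bimultiplicative. So the right side equals the left side times
$$\prod_{j\in Q}\alpha_j\prod_{i<j,\ i,j\in Q}\beta_{ij},\qquad\alpha_j=[u_j,yu_1\cdots u_{j-1}],\quad\beta_{ij}=[u_j,u_i]^{-1}.$$
Colour each pair $i<j$ by $(\alpha_i,\beta_{ij})$. For large $K$, Ramsey's theorem gives a monochromatic set of size $2d+1$, with colour $(\alpha,\beta)$, say. Remove its largest element to obtain $Q$. The extra factor is then $\alpha^{2d}\beta^{d(2d-1)}=1$. $\square$

Let $H_1$ be a subgroup as in (ii), and let $H$ be the centralizer of $H_1'$ in $H_1$. Then $H$ has finite index in $\Gamma$, and $H'$ is finite and central in $H$.

The coset $HS_n$ is a finite Markov chain with a doubly stochastic transition matrix. Hence the successive times $0=\sigma_0<\sigma_1<\cdots$ at which $S_n\in H$ are finite, and $\sigma_1$ has finite variance. The cycles $\xi_i=(X_{\sigma_{i-1}+1},\dots,X_{\sigma_i})$ are i.i.d. and take countably many values. The sequence $Z_i=(\sigma_i,S_{\sigma_i})$ is a random walk on $\mathbb Z\times H$, a group to which Lemma 3.4 applies.

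Let $\tilde E_i$ be the event that $S_n\in A_n$ for some $\sigma_i<n\le\sigma_{i+1}$. It is a function of $(Z_i,\xi_{i+1})$. Put $\tilde B_k=\bigcup_{i\in I_k}\tilde E_i\in\mathcal F_{2^{k+1}}$.

Choose an integer $r$ with $2^r\ge2E\sigma_1$. By Chebyshev's inequality, $P(\sigma_{2^{k-r}}\ge2^k)=O(2^{-k})$. Outside this event, a visit during $I_k$ implies one of $\tilde B_{k-r},\dots,\tilde B_k$. So divergence of the series in (i) gives $\sum_kP(\tilde B_k)=\infty$.

We now verify (3.1). Let $N=2^k$, let $m$ divide $N$, and put $L=N/m$ and $p=P(\tilde B_k)$. Write $Z_N=Y_1\cdots Y_L$, where each $Y_s$ is an increment over $m$ cycles. We have $P(\tilde B_k\mid\mathcal F_N)=\phi(Z_N)$ for a function $\phi\ge0$. Define
$$h_s(y)=E\phi(Y_1\cdots Y_{s-1}\,y\,Y_{s+1}\cdots Y_L).$$
Then $P(\tilde B_k\mid\mathcal F_m)=h_1(Y_1)$. With norms taken under the law of $Y_1$, (3.2) gives $\sum_s\|h_s-p\|^2\le p$.

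For $1\le\ell\le L_0:=\lfloor(L-1)/K\rfloor$, apply Lemma 3.4 to $y$ and the $K$ consecutive products of $\ell$ factors starting at $Y_2$. Summing over the possible $Q$ and taking expectations gives
$$h_1(y)\le\sum_{Q\ne\emptyset}h_{1+\ell|Q|}(y).$$
Take norms and average over $\ell$ to obtain $\|h_1\|\le2^K(p+\sqrt{p/L_0})$. Here $L_0\ge L/(2K)$ whenever $L_0\ge1$. If $L_0=0$, then $L\le K$, and we use $\|h_1\|\le\sqrt p$ instead. Thus (3.1) holds with a constant depending only on $K$. By Lemma 3.1, the event $D=\{\tilde E_i\text{ i.o.}\}$ has positive probability.

To see that $P(D)=1$, let $\vartheta_i$ interchange $\xi_i$ and $\xi_{i+1}$. Fix two atoms $a,a'$ of the law of $\xi_1$, and let $\Omega_i=\{\xi_i=a,\xi_{i+1}=a'\}$. On $\Omega_i$, the interchange multiplies every $Z_l$, $l>i$, by a central element $c=c(a,a')$. So $\vartheta_i^{-1}D$ agrees on $\Omega_i$ with the event $D_c$ obtained from $D$ by replacing each $Z_l$ by $Z_lc$.

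Approximating by events that depend on finitely many cycles, we find that, as $i\to\infty$,
$$P(D\triangle\vartheta_i^{-1}D)\to0,\qquad P\big((D\triangle D_c)\cap\Omega_i\big)\to P(D\triangle D_c)P(\Omega_1).$$
Hence $D_c=D$ a.s. for every pair $a,a'$. It follows that $D$ is a.s. invariant under every $\vartheta_i$, and the Hewitt–Savage law gives $P(D)=1$.

*Proof that* (i) *fails when* (ii) *fails.* We use two results of B. H. Neumann [15].

- No group is a finite union of cosets of subgroups of infinite index. Consequently, such cosets cannot cover a subgroup of finite index either.
- A group whose conjugacy classes have bounded finite size has a finite commutator subgroup.

Let $\Delta$ be the normal subgroup of elements of $\Gamma$ with finite conjugacy class. Put $\Gamma_0=\Gamma$ if $\Delta$ has infinite index, and $\Gamma_0=\Delta$ otherwise. A *word* is a possibly empty sequence $u=(i_1,\dots,i_l)$ of distinct indices from $\{1,\dots,M\}$. Given elements $x_1,\dots,x_M$ and a set $\Phi$, write
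$$W_\Phi(u)=\Phi x_{i_1}\Phi\cdots x_{i_l}\Phi,\qquad W_\Phi(\emptyset)=\Phi .$$

**Lemma 3.5.** *Suppose* (ii) *fails. For every $M$ and every finite $\Phi\subset\Gamma_0$ containing $1$, there are $x_1,\dots,x_M\in\Gamma_0$ for which the sets $W_\Phi(u)$ are pairwise disjoint.*

*Proof. Case 1: $\Delta$ has infinite index.* We use induction on $M$, for all $\Phi$ at once, and prove also that

$(*)$ words with different index sets give sets that are disjoint modulo $\Delta$.

The case $M=0$ is trivial. Choose $x_1,\dots,x_M$ to work for $\Phi^2$. We seek $x=x_{M+1}$. Let $\mathcal W$ be the finite union of the sets $W_\Phi(u)$ over the old words.

For $g\in\mathcal W^{-1}\mathcal W$, consider the centralizer of $g$ and the subgroup of elements commuting with $g$ modulo $\Delta$. Require $x$ to lie in all those of these finitely many subgroups that have finite index. We show that each possible violation confines $x$ to one coset of a subgroup of infinite index. There are finitely many possible violations, so Neumann's first result then supplies $x$.

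Pairs of old words are covered by induction. If exactly one of the two words contains $M+1$, a coincidence modulo $\Delta$ confines $x$ to a coset of $\Delta$.

Otherwise, write the words as $(v,M+1,w)$ and $(v',M+1,w')$. A coincidence has the form
$$axb=a'xb',\qquad a\in W_\Phi(v),\ b\in W_\Phi(w),\ a'\in W_\Phi(v'),\ b'\in W_\Phi(w').$$
Equivalently, $x^{-1}gx=b'b^{-1}$, where $g=(a')^{-1}a$.

For $(*)$, read this equation modulo $\Delta$. If the centralizer of $g$ modulo $\Delta$ has infinite index, the solutions lie in one of its cosets. If it has finite index, our requirement on $x$ gives $ab\equiv a'b'$. Since $ab\in W_{\Phi^2}(vw)$ and $a'b'\in W_{\Phi^2}(v'w')$, the index sets agree by induction.

Now consider the exact equation. If $g\notin\Delta$, the solutions lie in one coset of a centralizer of infinite index. If $g\in\Delta$, then $v$ and $v'$ have the same index set, by $(*)$. Also $x$ commutes with $g$, so $ab=a'b'$, and hence $vw=v'w'$ by induction. The two words are therefore equal.

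*Case 2: $\Delta$ has finite index.* We may assume $M\ge2$. Let $\Lambda\subset\Delta$ be finite and symmetric, with $1\in\Lambda$. Its centralizer in $\Delta$ has finite index in $\Gamma$, so has an infinite commutator subgroup. By Neumann's second result, this centralizer contains infinitely many commutators of its own elements. Choose $a,b$ in it with $[a,b]\notin\Lambda$.

For distinct $w,w'\in\{1,a,b,ab,ba\}$, we then have $w^{-1}w'\notin\Lambda$. Indeed, this quotient is either $[a,b]^{\pm1}$ or an element that fails to commute with one of $a,b$.

Choose such pairs $(a_{ij},b_{ij})$, $1\le i<j\le M$, one after another. At each stage take $\Lambda=\mathcal P^{-1}\mathcal P$. Here $\mathcal P$ consists of all products of an element of $\Phi^{M+1}$ with one of the five elements attached to each earlier pair. Different pairs then commute with each other and with $\Phi$. Moreover, a full product of this kind determines its factors, as one sees by recovering the last factor first.

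Set $x_i=\prod_{j>i}a_{ij}\prod_{j<i}b_{ji}$. Every element of $W_\Phi(u)$ is such a full product. Its factor for the pair $(i,j)$ records which of $i,j$ occur in $u$, and in what order. These data determine $u$. $\square$

We now construct the walk. Put $T_2=1$ and, for $m\ge3$,
$$\alpha_m=\frac{2^{-m}}{T_{m-1}},\qquad t_m=\frac m{\alpha_m},\qquad T_m=2^{4^m}t_m,\qquad M_m=2^mT_m^2 .$$
Recursively, let $\Phi_m$ be the set of products of at most $T_m$ letters of levels below $m$, including the empty product. Choose the $M_m$ letters of level $m$ by applying Lemma 3.5 to $\Phi_m$.

With probability $\alpha_m$, a step is a uniformly chosen letter of level $m$. With the remaining probability it is the identity. For $t_m\le n<T_m$, let $A_n$ be the union of the sets $W_{\Phi_m}(u)$ over the level-$m$ words whose first index is at most $T_m^2$. For all other $n$, let $A_n=\emptyset$.

Let $G_m$ be the event that all of the following hold:

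- a letter of level $m$ occurs by time $t_m$;
- no letter of a higher level occurs by time $T_m$;
- no letter of level $m$ is repeated by time $T_m$.

Each condition fails with probability at most $2^{-m}$. On $G_m$, for $t_m\le n<T_m$, Lemma 3.5 shows that $S_n\in A_n$ exactly when the first level-$m$ letter used has index at most $T_m^2$. By symmetry, this has conditional probability $2^{-m}$ given $G_m$.

The probability of any visit during $[t_m,T_m)$ is therefore at most $4\cdot2^{-m}$, so $P(S_n\in A_n\text{ i.o.})=0$. On the other hand, $P(G_m)\ge1/2$, and so
$$\sum_n\frac{P(S_n\in A_n)}n\ge\sum_{m\ge3}2^{-m-1}\log\frac{T_m}{t_m}=\sum_{m\ge3}2^{m-1}\log2=\infty .$$
The series in (i) dominates this one, so (i) fails. $\square$
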